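# Optimal rates for linearly constrained nonconvex nonsmooth optimization without a smooth last block

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Lin, Ma and Zhang proved an $O(\epsilon^{-2})$ complexity bound for linearly constrained nonconvex nonsmooth problems whose last block is smooth and has a surjective matrix. Without that assumption, the best known general rates are $O(\epsilon^{-4})$, or $O(\epsilon^{-3})$ under regularity. We recover $O(\epsilon^{-2})$ for arbitrary lower semicontinuous coordinatewise regularizers and arbitrary constraint matrices, with no smooth block, weak convexity or constraint qualification. For general block regularizers we show that this is impossible for deterministic methods. The rates $\epsilon^{-4}$ and $\epsilon^{-3}$ are optimal, and so are $\epsilon^{-3}$ and $\epsilon^{-5/2}$, up to logarithms, for convex regularizers.

## 1. Setting and results

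Consider
$$\min_z\ f(z)+r(z)\quad\text{s.t.}\quad Az=b,\qquad r(z)=\sum_i r_i(z_i).\tag{P}$$
Throughout, $\nabla f$ is $L$-Lipschitz, each $r_i$ is proper and lower semicontinuous (lsc), and $f$ and the $r_i$ are bounded below. Set constraints may be included in $r_i$. As in [1, Theorem 4.2], a point $z^0$ with $Az^0=b$ is given. We assume
$$f(z^0)+r(z^0)-\inf f-\inf r\le\Delta .$$

Let $\partial$ denote the limiting subdifferential. A point $z$ is **$(\epsilon,\eta)$-stationary** if, for some $\lambda$,
$$\operatorname{dist}\big(A^\top\lambda-\nabla f(z),\,\partial r(z)\big)\le\epsilon,\qquad \|Az-b\|\le\eta .$$
For $\eta=\epsilon$ this is the criterion of [1, Setting 2], with the block residuals combined in the Euclidean norm. Rates written in $\epsilon$ alone refer to $\eta=\epsilon$.

An **oracle call** takes a point $z$ and arbitrary steps $t_i>0$. It returns $f(z)$, $\nabla f(z)$ and, for each $i$, a global minimizer
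$$y_i\in\operatorname{prox}_{t_ir_i}(z_i)=\arg\min_y\Big\{r_i(y)+\frac{\|y-z_i\|^2}{2t_i}\Big\},$$
together with $r_i(y_i)$. The algorithm knows $A$, $b$ and the constants of the problem class.

### 1.1 Previous results

The main theorems of [1, Section 3] give $O(\epsilon^{-2})$ when the last block has no regularizer and its matrix has full row rank. Without this assumption, [1, Section 4] gives $O(\epsilon^{-6})$, and $O(\epsilon^{-4})$ under a condition that bounds the multipliers. Later work established the following.

- **Nonconvex $r$.** Sun and Sun [2] obtained $O(\epsilon^{-4})$ in general and $O(\epsilon^{-3})$ under regularity. See also Yuan [3].
- **Convex $r$.** Kong, Melo and Monteiro [4] obtained $O(\epsilon^{-3})$. Slater or Lipschitz conditions give $\tilde O(\epsilon^{-5/2})$ [5, 6, 7]. Recent ADMM bounds are $O(\epsilon^{-3})$ [8].
- **Special cases.** The exponent 2 is known for polyhedral indicators (Zhang and Luo [9]), for certain structured convex terms [10], and under further conditions in [2].
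- **Lower bounds.** The known bounds for (P) are $\Omega(\epsilon^{-2})$ [11], and this bound times a matrix condition number [10]. An $\Omega(\epsilon^{-5/2})$ bound is known for a different class, smooth nonconvex–concave minimax problems [12, 13].

### 1.2 New results

We first treat the problem
$$\min_{u,\ x\in\mathbb R^n}\ f(u,x)+r_0(u)+\sum_{j=1}^n r_j(x_j)\quad\text{s.t.}\quad Ax=b,\tag{S}$$
where $A\ne0$, $u$ is a block of any size, and the $x_j$ are scalars. The $r_j$ may be $\ell_0$, $\ell_p$, capped-$\ell_1$, SCAD, MCP or log-sum penalties, or indicators of closed subsets of $\mathbb R$.

Let $H$ be the least constant such that
$$\operatorname{dist}\big(\lambda,\{\lambda':A^\top\lambda'\in B\}\big)\le H\operatorname{dist}(A^\top\lambda,B)$$
for all $\lambda$ and all compact boxes $B$ that meet the range of $A^\top$. By Hoffman's theorem [14], $H$ is finite for every $A$. Put $\kappa(A)=H\|A\|\ge 1$.

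**Theorem 1.** Suppose at most $s$ of $r_1,\dots,r_n$ are nonzero, where $s\ge1$. Set
$$\delta=\min\Big\{\frac{\epsilon}{4L},\frac{\eta}{2\|A\|}\Big\},\qquad N=\frac{\Delta}{\epsilon\delta},$$
and assume $N\ge2$.

**(a)** A deterministic algorithm finds an $(\epsilon,\eta)$-stationary point of (S), and its multiplier, with
$$O(\sqrt s\,N)=O\Big(\sqrt s\,\Big(\frac{L\Delta}{\epsilon^2}+\frac{\|A\|\Delta}{\epsilon\eta}\Big)\Big)$$
oracle calls.

**(b)** Its remaining work consists of elementary vector operations and
$$O\Big(\sqrt s\,N\,\min\Big\{\kappa(A),\sqrt{1+N/\sqrt s}\Big\}\log N\Big)$$
products with $A$ and $A^\top$.

**(c)** Suppose $\sum_{j\ge1}r_j$ is $G$-Lipschitz and $A$ has full row rank, with least singular value $\sigma$. Put $\Lambda=(G+\sqrt{2L\Delta}+\epsilon)/\sigma$. Then the minimum in (b) can be replaced by $\sqrt{1+\Lambda\|A\|/(\sqrt s\,\epsilon)}$.

All implied constants are absolute.

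Thus every fixed problem (S) is solved with $O(\epsilon^{-2})$ oracle calls and $O(\epsilon^{-2}\log(1/\epsilon))$ products. The product bounds that avoid $\kappa(A)$ are $\tilde O(\epsilon^{-3})$ in general and $\tilde O(\epsilon^{-5/2})$ in case (c). These also improve the known exponents 4 and 3.

**Corollary 2.** Consider the objective $f(u,y,x)+r_0(u)+\sum_jr_j(x_j)$ with the constraint $A_uu+A_yy+A_xx=b$. If $\operatorname{range}A_u\subseteq\operatorname{range}A_y$, then $O(\epsilon^{-2})$ oracle calls suffice, for every $A_x$.

The model in the main theorems of [1] is the special case in which $x$ is absent and $A_y$ is surjective.

The next theorem shows that the coordinatewise structure cannot be dropped, even for the perfectly conditioned matrix $[I,-I]$.

**Theorem 3.** There is an absolute constant $C$ with the following property. Suppose
$$C\max\Big\{L\eta,\frac{\epsilon^2}{L\eta}\Big\}\le G\le\frac{\Delta}{C\eta}.\tag{1}$$
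Consider the problems, in all dimensions,
$$\min\ f(z)+r_1(z)+r_2(z')\quad\text{s.t.}\quad z=z',\tag{2}$$
started at $0$, with $r=r_1(z)+r_2(z')$ being $G$-Lipschitz. In the worst case, every deterministic algorithm that finds an $(\epsilon,\eta)$-stationary point needs at least

**(a)** $\dfrac{G\Delta}{C\eta\epsilon^2}-1$ oracle calls;

**(b)** $\dfrac{\Delta}{C\epsilon^2}\sqrt{\dfrac{LG}{\eta}}-1$ oracle calls, if $r_1,r_2$ are required to be convex.

For classes with no Lipschitz bound, take $G=\Delta/(C\eta)$. This gives $\Omega(\Delta^2/(\epsilon\eta)^2)$, and $\Omega(L^{1/2}\Delta^{3/2}/(\epsilon^2\eta))$ for convex $r$.

| Regularizers | $A$ | Rate in [1] | Best previous rate | This paper |
|---|---|---|---|---|
| scalar, lsc | any | $\epsilon^{-6}$ | $\epsilon^{-4}$ | $O(\epsilon^{-2})$ |
| scalar, Lipschitz | onto | $\epsilon^{-4}$ | $\epsilon^{-3}$ | $O(\epsilon^{-2})$ |
| block, lsc | any | $\epsilon^{-6}$ | $\epsilon^{-4}$ | $\Omega(\epsilon^{-4})$ |
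| block, Lipschitz | onto | $\epsilon^{-4}$ | $\epsilon^{-3}$ | $\Omega(\epsilon^{-3})$ |
| block, convex | any | $\epsilon^{-6}$ | $\epsilon^{-3}$ | $\Omega(\epsilon^{-3})$ |
| block, convex Lipschitz | onto | $\epsilon^{-4}$ | $\epsilon^{-5/2}$ (up to logs) | $\Omega(\epsilon^{-5/2})$ |

The first two rows hold $s$ fixed. They are optimal because (S) contains unconstrained smooth minimization, which needs $\Omega(L\Delta/\epsilon^2)$ calls [11]. The cited papers use varying regularity conditions, so Section 5 rederives their rates under our assumptions. The optimal exponent is thereby determined in every row.

The method of Theorem 1 is not an ADMM. We do not claim that its factor $\sqrt s$ is optimal, and Theorem 3 does not address randomized algorithms.

## 2. A piecewise linear surrogate in one variable

Smoothing an lsc function creates curvature of order $\eta^{-2}$, which is the source of the rate $\epsilon^{-4}$. In one variable we can avoid this curvature by using an interval of slopes, each of which is close to a true subgradient at a nearby point.

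Let $q:\mathbb R\to(-\infty,\infty]$ be proper and lsc, with $\inf q=0$. Fix $\mu,h>0$ and a grid $t_k=t_0+kh$, $k\in\mathbb Z$. Let $\pi(t)\in\operatorname{prox}_{\mu q}(t)$ be the oracle's answer, and put
$$e(t)=q(\pi(t))+\frac{(t-\pi(t))^2}{2\mu},\qquad g(t)=\frac{t-\pi(t)}{\mu}\in\partial q(\pi(t)).$$
Using $\pi(t)$ as a candidate in the minimization that defines $e(t')$ gives
$$e(t')\le e(t)+g(t)(t'-t)+\frac{(t'-t)^2}{2\mu}.\tag{3}$$
Also, $\sqrt{2\mu e(t)}=\min_y\sqrt{2\mu q(y)+(t-y)^2}$ is $1$-Lipschitz in $t$ and is at least $|t-\pi(t)|$.

Write $g_k=g(t_k)$ and $\beta_k=(e(t_{k+1})-e(t_k))/h$. Define $\hat q$ on the cell $[t_k,t_{k+1}]$ as follows.

- If $g_k\ge\beta_k\ge g_{k+1}$, set $\hat q(t)=\min_{i\in\{k,k+1\}}\{e(t_i)+g_i(t-t_i)\}$.
- Otherwise, let $\hat q$ be the chord of $e$, which has slope $\beta_k$.

In both cases $\hat q$ is concave on the cell and equals $e$ at its endpoints. Hence $\hat q$ is continuous, $\hat q(t_0)\le q(t_0)$, and on the cell
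$$\hat q\ge\min\{e(t_k),e(t_{k+1})\}\ge0.\tag{4}$$

**Lemma 4.** For every $x\in\mathbb R$, four proximal evaluations produce a nonempty compact interval $I(x)$ with the following properties.

(i) $\hat q(x+t)\le\hat q(x)+\max_{p\in I(x)}pt$ whenever $|t|\le h$.

(ii) Given $p\in I(x)$ and an integer $m\ge0$, at most $m$ further evaluations produce $y$ and $\zeta\in\partial q(y)$ with
$$|\zeta-p|\le\frac{2^{-m}h}{2\mu},\qquad \max\{|y-x|,\ \mu|\zeta|\}\le4h+\sqrt{2\mu\hat q(x)}.$$

*Proof.* Let $x\in[t_l,t_{l+1})$, and evaluate at $t_{l-1},\dots,t_{l+2}$. Let $p^-$ be the least slope of $\hat q$ on $(x-h,x)$, and $p^+$ its greatest slope on $(x,x+h)$. Set
$$I(x)=[\min\{p^-,p^+\},\,p^+].$$
Integrating the slopes gives (i).

For (ii), put $\tilde e(t)=e(t)-pt$. Call an ordered pair of distinct points $(t,t')$ a *bracket* if
$$\tilde e(t)\le\tilde e(t')\quad\text{and}\quad(g(t)-p)(t'-t)\le0.$$
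If $g_k\le p\le\beta_k$, then $(t_k,t_{k+1})$ is a bracket. If $\beta_k\le p\le g_{k+1}$, then $(t_{k+1},t_k)$ is a bracket.

Read from left to right, the slopes of $\hat q$ on the three cells occur in order in the list
$$g_{l-1},\ \beta_{l-1},\ g_l,\ \beta_l,\ g_{l+1},\ \beta_{l+1},\ g_{l+2}.$$
If $p^-<p^+$, then $p^-$ occurs before $p^+$. Some consecutive entries $w,w'$ therefore satisfy $w\le p\le w'$, which gives a bracket.

If $p^-\ge p^+$, then $p=p^+$ is itself a slope of $\hat q$. If it equals some $g_k$, take $\xi=t_k$. Otherwise $p=\beta_k$ for a chord cell. There $g_k<\beta_k$ or $\beta_k<g_{k+1}$, so we again have a bracket.

As in classical line searches, a bracket $(t,t')$ can be halved with one evaluation at its midpoint $t''$. If $\tilde e(t'')\ge\tilde e(t)$, then $(t,t'')$ is a bracket. Otherwise one of $(t'',t)$ and $(t'',t')$ is a bracket. By (3), every bracket satisfies
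$$0\le\tilde e(t')-\tilde e(t)\le-|g(t)-p|\,|t'-t|+\frac{(t'-t)^2}{2\mu}.$$
After $m$ halvings, the first endpoint $\xi$ therefore satisfies $|g(\xi)-p|\le2^{-m}h/(2\mu)$.

Return $y=\pi(\xi)$ and $\zeta=g(\xi)$. The point $\xi$ is within $2h$ of each of $x,t_l,t_{l+1}$. By (4) and the Lipschitz property of $\sqrt{2\mu e}$,
$$\mu|\zeta|=|y-\xi|\le\sqrt{2\mu e(\xi)}\le2h+\sqrt{2\mu\hat q(x)}.$$
Both bounds follow. ∎

## 3. Proof of Theorem 1

Additive constants do not affect the algorithm, so we normalize $\inf f=\inf r_j=0$. Set
$$h=\frac{\delta}{8\sqrt s},\qquad \mu=\frac{\delta^2}{8\Delta},\qquad M=\frac{\epsilon}{4h}\ge8L,\qquad \rho=\frac{8\Delta}{\eta^2}.$$
For $j\ge1$, let $\hat r_j$ and $I_j$ be the surrogate and intervals of Section 2, with the grid anchored at $t_0=x_j^0$. If $r_j\equiv0$, then $\hat r_j\equiv 0$ and $I_j=\{0\}$, and in Lemma 4(ii) we return $y_j=x_j$ and $\zeta_j=0$.

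### 3.1 The algorithm

Start at $(u^0,x^0)$. In each iteration, gradients are evaluated at the current point $(u,x)$.

1. Compute $u^+\in\operatorname{prox}_{r_0/M}(u-\nabla_uf/M)$. If $\|u^+-u\|>h$, replace $u$ by $u^+$ and start a new iteration.

2. Form the box $B=\prod_jI_j(x_j)$. Put $\lambda_0=-\rho(Ax-b)$ and
$$p(\lambda)=\operatorname{proj}_B(A^\top\lambda-\nabla_xf),\quad v(\lambda)=\nabla_xf+p(\lambda)-A^\top\lambda,\quad d(\lambda)=-v(\lambda)/M.$$
By the method of Section 3.3, find $\lambda$ such that
$$E(\lambda):=\langle\lambda-\lambda_0,Ad(\lambda)\rangle+\frac\rho2\|Ad(\lambda)\|^2\le\frac{Mh^2}{2}.\tag{5}$$
Write $p,v,d$ for the corresponding vectors.

3. If $\|d\|>h$, replace $x$ by $x+hd/\|d\|$ and start a new iteration.

4. Otherwise apply Lemma 4(ii) to all coordinates of $p$ in parallel, with $m=\lceil\log_2(2N)\rceil$. This gives vectors $y$ and $\zeta$. Return $(u^+,y)$ and $\lambda$.

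Steps 2 and 3 adapt Goldstein's idea [15] of descending along a shortest vector among nearby subgradients.

### 3.2 Descent and correctness

The merit function
$$P(u,x)=f(u,x)+r_0(u)+\sum_{j\ge1}\hat r_j(x_j)+\frac\rho2\|Ax-b\|^2$$
is a sum of nonnegative terms, and initially $P\le\Delta$.

A move in Step 1 decreases $P$ by at least $(M-L)h^2/2\ge Mh^2/4$.

For a move in Step 3, the vector $Md=(A^\top\lambda-\nabla_xf)-p$ is normal to $B$ at $p$. Hence $\max_{p'\in B}\langle p',d\rangle=\langle p,d\rangle$. Put $\alpha=h/\|d\|<1$. Lemma 4(i) and (5) give
$$\begin{aligned}
P(u,x+\alpha d)-P(u,x)&\le\alpha\langle\nabla_xf+p-A^\top\lambda_0,d\rangle+\frac{\alpha^2\rho}{2}\|Ad\|^2+\frac{Lh^2}{2}\\
&\le\alpha\big(-M\|d\|^2+E(\lambda)\big)+\frac{Lh^2}{2}\\
&\le-Mh^2+\frac{Mh^2}{2}+\frac{Lh^2}{2}\le-\frac{Mh^2}{4}.
\end{aligned}$$
There are thus at most $1+4\Delta/(Mh^2)=1+128\sqrt s\,N$ iterations. Each uses at most six oracle calls, and Step 4 uses $O(\log N)$ more.

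Since $P\le\Delta$ throughout, every iterate satisfies
$$\|Ax-b\|\le\eta/2,\qquad \sum_j\hat r_j(x_j)\le\Delta,\qquad \|\nabla f\|\le\sqrt{2L\Delta}.$$
In Step 4, Lemma 4(ii) therefore gives
$$\max\{\|y-x\|,\mu\|\zeta\|\}\le4h\sqrt s+\sqrt{2\mu\Delta}=\delta,\qquad \|\zeta-p\|\le2^{-m}\frac{\epsilon N}{2}\le\frac\epsilon4.\tag{6}$$
Hence $\|Ay-b\|\le\eta/2+\|A\|\delta\le\eta$.

Step 1 gives $\zeta_0:=-\nabla_uf(u,x)-M(u^+-u)\in\partial r_0(u^+)$. The stationarity residual $\nabla f(u^+,y)+(\zeta_0,\zeta-A^\top\lambda)$ equals
$$\big[\nabla f(u^+,y)-\nabla f(u,x)\big]-M\,(u^+-u,\ d)+(0,\ \zeta-p).$$
Its norm is at most
$$L(h+\delta)+\sqrt2Mh+\frac\epsilon4\le\Big(\frac9{32}+\frac{\sqrt2}{4}+\frac14\Big)\epsilon<\epsilon.$$
This proves (a), provided Step 2 can be carried out.

### 3.3 Finding the multiplier

We use restarted acceleration, as in [16]. Let $\chi$ be convex and $\ell$-smooth, with nonempty minimizer set $S$. Starting from $\lambda_0$, $k$ accelerated gradient steps leave an objective gap of at most $2\ell\operatorname{dist}(\lambda_0,S)^2/(k+1)^2$. The result is also no farther than $\lambda_0$ from any minimizer. Both facts follow from the energy inequality in [17, Section 4]. Consequently, if
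$$\chi-\min\chi\ge\frac{\ell}{2\kappa^2}\operatorname{dist}(\cdot,S)^2,\tag{7}$$
then each *run* of $\lceil4\kappa\rceil$ steps divides the gap by at least 4.

Define the convex functions
$$\varphi(\lambda)=\frac{\|v(\lambda)\|^2}{2M},\qquad \psi(\lambda)=\varphi(\lambda)+\frac{\|\lambda-\lambda_0\|^2}{2\rho}.$$
The gradient $\nabla\varphi(\lambda)=Ad(\lambda)$ is $(\|A\|^2/M)$-Lipschitz. Evaluating it takes two matrix products and no oracle call.

The bounds (6) apply to any $p\in B$ at any iterate. Letting $m\to\infty$ shows that $\|p\|\le\delta/\mu=8\epsilon N$ on $B$. Therefore
$$V:=\|v(\lambda_0)\|\le\sqrt{2L\Delta}+8\epsilon N+\|A\|\sqrt{2\rho\Delta}\le11\epsilon N.$$
At $\lambda_0$, both $\varphi$ and $\psi$ have gap at most $V^2/(2M)$. The target in (5) equals $\epsilon^2/(32M)$. We show that minimizing either function reaches it.

**Minimizing $\psi$.** This function is $(1/\rho)$-strongly convex, so it satisfies (7) with
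$$\kappa_\rho^2=1+\rho\|A\|^2/M\le1+N/\sqrt s .$$
Expanding the square gives $E\le\frac\rho2\|\nabla\psi\|^2$. After $j$ runs,
$$E\le\frac\rho2\|\nabla\psi\|^2\le4^{-j}\kappa_\rho^2\frac{V^2}{2M}.\tag{8}$$
So $O(\log N)$ runs suffice, for a total of $O(\kappa_\rho\log N)$ products.

**Minimizing $\varphi$.** Let $v^*$ be the least-norm point of the polyhedron $\nabla_xf+B-\operatorname{range}A^\top$. The minimizers of $\varphi$ form the set
$$S=\{\lambda:A^\top\lambda\in\nabla_xf+B-v^*\}.$$
The point $\nabla_xf+p(\lambda)-v^*$ lies in the box defining $S$, at distance $\|v(\lambda)-v^*\|$ from $A^\top\lambda$. By the definition of $H$ and the projection inequality,
$$\operatorname{dist}(\lambda,S)^2\le H^2\|v(\lambda)-v^*\|^2\le H^2\big(\|v(\lambda)\|^2-\|v^*\|^2\big).$$
This is (7) with $\kappa=\kappa(A)$. After $j$ runs we have $\|\lambda-\lambda_0\|\le2\operatorname{dist}(\lambda_0,S)\le2HV$ and $\|\nabla\varphi\|\le2^{-j}\|A\|V/M$. Hence
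$$E\le2^{-j}\big(2\kappa(A)+\kappa_\rho^2/2\big)V^2/M.$$
If $\kappa(A)\le\kappa_\rho$, then $O(\log N)$ runs suffice, for a total of $O(\kappa(A)\log N)$ products.

The value $\kappa(A)$ need not be known. Try the guesses $1,2,4,\dots$ up to $\kappa_\rho$, starting each from $\lambda_0$ and testing (5) after $O(\log N)$ runs. If all guesses fail, minimize $\psi$. The costs form a geometric sum. This proves (a) and (b).

**Proof of (c).** Use $\rho=\min\{8\Delta/\eta^2,\,4\Lambda/\eta\}$, so that $\kappa_\rho^2\le1+\Lambda\|A\|/(\sqrt s\,\epsilon)$. In Step 2, always minimize $\psi$ until $\rho\|\nabla\psi\|^2\le Mh^2$. By (8), this takes $O(\log N)$ runs.

Only the final bound $\|Ax-b\|\le\eta/2$ needs a new proof, and only when $\rho=4\Lambda/\eta$. Every $p\in B$ is a limit of subgradients of $\sum_{j\ge1}r_j$, so $\|p\|\le G$. At termination, $A^\top\lambda=\nabla_xf+p+Md$ therefore gives $\|\lambda\|\le\Lambda$. Since $h\|A\|\le\eta/16$ and $\Lambda\ge\epsilon/\|A\|$, both $\|Ad\|$ and $\|\nabla\psi\|$ are at most $\eta/16$. Hence
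$$\|Ax-b\|=\|\nabla\psi(\lambda)-Ad-\lambda/\rho\|\le\frac\eta{16}+\frac\eta{16}+\frac\eta4<\frac\eta2.\qquad∎$$

**Proof of Corollary 2.** Choose a matrix $Q$ with $A_yQ=A_u$, and substitute $y'=y+Qu$. The constraint becomes $A_yy'+A_xx=b$. The problem now has the form (S), with smooth part $\tilde f(u,y',x)=f(u,y'-Qu,x)$ and smoothness constant at most $(1+\|Q\|)^2L$.

The feasibility residual and the $x$- and $y$-residuals are unchanged. The original $u$-residual is
$$\nabla_uf+\zeta_0-A_u^\top\lambda=(\nabla_u\tilde f+\zeta_0)+Q^\top(\nabla_yf-A_y^\top\lambda).$$
It therefore suffices to apply Theorem 1 with stationarity tolerance $\epsilon/(1+\|Q\|)$. ∎

## 4. Proof of Theorem 3

Notation in this section is independent of Sections 2 and 3.

### 4.1 Common tools

Take an instance of (2). Assign each coordinate a *level* in $\{1,\dots,\ell\}$, identically for $z$ and $z'$. Call the instance **$(\ell,\bar\eta)$-hard** if it has the following two properties.

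**(H1)** For every $j\ge1$, if a query vanishes on all levels $\ge j$, then $\nabla f$ and all proximal points, for all step sizes, vanish on all levels $>j$.

**(H2)** If $z$ vanishes on level $\ell$ and $\|z-z'\|\le\bar\eta$, then $\|\nabla f(z)+\zeta+\zeta'\|>1/2$ for all $\zeta\in\partial r_1(z)$ and $\zeta'\in\partial r_2(z')$.

The next lemma is the standard resisting-oracle argument [11, 18].

**Lemma 5.** Given an $(\ell,\bar\eta)$-hard instance, every deterministic algorithm making fewer than $\ell$ calls fails to find a $(1/3,\bar\eta)$-stationary point of some instance with the same constants and the same convexity properties.

*Proof.* Let $z\in\mathbb R^n$. Compose $f,r_1,r_2$ with $U^\top$, where $U\in\mathbb R^{(n+2\ell)\times n}$ has orthonormal columns. Gradients and subgradients are multiplied by $U$. The proximal points at $z$ become $z+U(y-U^\top z)$, where $y$ is an original proximal point at $U^\top z$.

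When query number $j$ arrives, choose the columns of level $j$ orthogonal to all earlier columns and to both components of every query so far. All later columns will also be orthogonal to these queries. By (H1), the answer depends only on columns already chosen.

Treat the output as one more query, and choose all remaining columns in the same way. The image of the output under $U^\top$ then vanishes on level $\ell$. If the output were $(1/3,\bar\eta)$-stationary, adding its two block residuals would cancel $\lambda$ and give $\|\nabla f+\zeta+\zeta'\|\le\sqrt2/3<1/2$. This contradicts (H2). ∎

**Scaling.** For $\theta>0$, replace each function $F$ by $3\epsilon\theta F(\cdot/\theta)$. This multiplies the smoothness constant by $3\epsilon/\theta$, the Lipschitz constant by $3\epsilon$, and the gap by $3\epsilon\theta$. The tolerances $(1/3,\bar\eta)$ become $(\epsilon,\theta\bar\eta)$.

**Building blocks.** Let
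$$\omega(t)=\int_{-\infty}^t\min\{1,\max\{0,\tau\}\}\,d\tau .$$
Then $\omega'(t)^2\le2\omega(t)\le t^2$. For $b\ge a+1$, put $\omega_{a,b}(t)=\omega(t-a)-\omega(t-b)$. This function is $0$ for $t\le a$ and $b-a$ for $t\ge b+1$. Its derivative is $1$-Lipschitz, lies in $[0,1]$, and equals $1$ on $[a+1,b]$.

Following the form of the link in [11], set $\Psi=\omega_{1,2}$, $\Phi=\omega_{-6,5}$ and
$$c(s,t)=\Psi(-s)\Phi(-t)-\Psi(s)\Phi(t).$$
The function $c$ has a Lipschitz gradient and satisfies:

- **(c1)** $|c|\le11$, $\ -11\le\partial_1c\le0$, and $-1\le\partial_2c\le0$.
- **(c2)** $c(s,t)=0$ if $|s|\le1$.
- **(c3)** $\partial_2c(s,t)=-1$ if $|s|\ge3$ and $|t|\le5$.

### 4.2 Nonconvex regularizers

A proximal call with a large step minimizes $r_1$ almost globally, so it could reveal an entire chain at once. To prevent this, we cut the chain into segments so that $r_1$ has small range. We then add a deeper, uninformative minimum in one extra variable $w$, which captures all large steps.

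**Construction.** Fix integers $K\ge3$ and $J\ge1$, and put $T=JK$. Let $z=(x,w)\in\mathbb R^T\times\mathbb R$. Give $x_i$ level $i$ and $w$ level $1$. Segment $l$ consists of the indices $(l-1)K<i\le lK$, and $\tau_l=x_{lK}$ is its last coordinate. Define
$$p(t)=\omega_{1,K}(t)-\omega_{1,K}(-t),\qquad \phi(t)=\omega_{0,2}(t)-\omega_{0,2}(-t),\qquad \gamma(t)=\omega'(|t|/K-1).$$
For $l=1,\dots,J$, set
$$H_l(x)=c(3,x_{(l-1)K+1})+\sum_{i=(l-1)K+2}^{lK}c(x_{i-1},x_i)-p(\tau_l)-13K,$$
$$g_l(x)=\min\{\gamma(\tau_1),\dots,\gamma(\tau_{l-1}),\,1-\gamma(\tau_l)\}.$$
Finally, put $D(w)=\max\{-26K,\ 26K-260\sqrt K|w|\}$ and
$$f(z)=-38K\sum_{l=1}^J\phi(\tau_l/K),\qquad r_1(z)=\min\Big\{D(w),\ \min_l g_l(x)H_l(x)\Big\},\qquad r_2(z')=261\sqrt K\,|w'|.$$

**Constants.** By (c1), $H_l\in[-25K,-K]$. It depends on $K$ coordinates, and its partial derivatives lie in $[-12,0]$. Each $g_l$ takes values in $[0,1]$ and is $(1/K)$-Lipschitz. Hence $\min_lg_lH_l$ takes values in $[-25K,0]$, is $37$-Lipschitz in each coordinate, and is $37\sqrt K$-Lipschitz overall.

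It follows that $r_1$ is $260\sqrt K$-Lipschitz and $r$ is $370\sqrt K$-Lipschitz. The function $f$ is $(38/K)$-smooth. The gap at $0$ is at most $76T+26K\le102T$.

**Verification of (H1).** Let the query satisfy $x_i=0$ for $i\ge j$. The gradient of $f$ vanishes in every zero coordinate, and the proximal map of $r_2$ changes only $w'$. Let $(x^+,w^+)\in\operatorname{prox}_{tr_1}(x,w)$.

Suppose $t\ge1/40$. Moving $w$ by at most $\sqrt K/5$ reaches $D=-26K$, so the optimal proximal value is at most $-26K+0.8K<-25K$. Hence $r_1(x^+,w^+)=D(w^+)\ge r_1(x,w^+)$. Optimality forces $x^+=x$.

Suppose $t<1/40$. Since $r_1$ is $37$-Lipschitz in each $x_i$, optimality gives $|x_i^+-x_i|\le37t<1$. On the region where $|x_i|<1$ for all $i\ge j$, the function $r_1$ does not depend on any $x_i$ with $i>j$. Indeed, links between such a coordinate and its neighbours vanish by (c2), and $p$ and $\gamma$ vanish on $[-1,1]$. If $i$ is the first index of segment $l$, then $\gamma(\tau_{l-1})=0$, so $g_l=0$. Thus $x_i^+=0$ for $i>j$.

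**Verification of (H2), with $\ell=T$ and $\bar\eta=\sqrt K/11$.** Suppose $x_T=0$, $\|z-z'\|\le\bar\eta$, and the residual $\nabla f+\zeta+\zeta'$ has norm at most $1/2$.

Its $w$-component gives $|\zeta'_w|\le260\sqrt K+1/2<261\sqrt K$, so $w'=0$. Then $|w|\le\sqrt K/11$ and $D(w)>0$. Thus $r_1=\min_lg_lH_l$ near $z$. The $x$-components of $\zeta'$ are zero.

If $K\le|\tau_l|\le2K$ for some $l$, the residual in that coordinate is at most $-38+37=-1$, a contradiction.

Otherwise let $l$ be the first index with $|\tau_l|<K$. It exists because $\tau_J=0$. Near $x$ we have $g_l=1$ and all other $g_{l'}=0$, so $r_1=H_l$ near $z$. There are two cases.

- Some coordinate of segment $l$ has $|x_i|<3$. The first such coordinate satisfies $\partial_iH_l\le-1$, by (c1) and (c3).
- No coordinate does. Then $3\le|\tau_l|<K$, so $p'(\tau_l)=1$ and $\partial_{lK}H_l\le-1$.

All partial derivatives of $f$ are nonpositive, so both cases are contradictory. This proves (H2).

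**Parameters.** Choose
$$K=\Big\lfloor\Big(\frac{G}{1110\,\epsilon}\Big)^2\Big\rfloor,\qquad \theta=\frac{11\eta}{\sqrt K},\qquad J=\Big\lfloor\frac{\Delta}{306\,\epsilon\theta K}\Big\rfloor .$$
Take $C$ large. Condition (1) implies $G\ge C\epsilon$, so $K\ge3$. Since $\epsilon\theta K=O(G\eta)$, it also implies $J\ge1$.

After scaling, the Lipschitz constant is at most $G$ and the gap is at most $\Delta$. The smoothness constant is $114\epsilon/(\theta K)=O(\epsilon^2/(G\eta))$, which is at most $L$ by (1). The number of levels is
$$T=JK=\Omega\Big(\frac{\Delta}{\epsilon\theta}\Big)=\Omega\Big(\frac{G\Delta}{\eta\epsilon^2}\Big).$$
Lemma 5 proves (a). ∎

### 4.3 Convex regularizers

We separate consecutive links by long consensus paths, a device also used in [10]. The difficulty is that the feasibility tolerance lets the two ends of a path differ greatly, which would create spurious stationary points. The term $F_2$ below removes these points while keeping the multipliers small.

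**Construction.** Fix integers $T,k\ge1$ and a real $R\ge1$. Arrange the coordinates of $z$ in $T$ disjoint paths, each with $3k$ vertices. Let $v_i$ and $u_i$ be $k^{-1/2}$ times the sums of the first $k$ and the last $k$ coordinates of path $i$, respectively. The map $z\mapsto(u,v)$ has orthonormal rows. Put $u_0=3$.

Assign consecutive levels along the paths, in order. In each path the first $k$ vertices share one level, each middle vertex has its own level, and the last $k$ vertices share one level. Thus $\ell=T(k+2)$.

Let $a(t)=4+\omega(t-3)$. Then $a(t)\ge t$, $0\le a'\le1$, and $a(t)=4$ for $t\le3$. Let $\chi(t)=t-\omega(t-1)$. Then $0\le\chi'\le1$, with $\chi'=1$ on $[0,1]$ and $\chi=3/2$ on $[2,\infty)$. Define
$$F_1=\sum_{i=1}^Tc(u_{i-1},v_i),\qquad W_\pm=\sum_{i=1}^T\omega\big(\pm v_i-a(\pm u_i)\big),$$
$$F_2=R^2\chi(W_-/R^2)-R^2\chi(W_+/R^2),\qquad f=F_1+F_2 .$$
Let $D_1$ and $D_2$ be the difference operators on the odd and the even edges of the paths, and let $D$ be their vertical stack. With $\Gamma=12kR$, set
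$$r_1(z)=\Gamma\|D_1z\|,\qquad r_2(z')=\Gamma\|D_2z'\|.$$

**Constants.** We have $D_1D_1^\top=2I$ and $D_2D_2^\top=2I$, so $r$ is convex and $24kR$-Lipschitz. The matrix $D$ has full row rank, with least singular value $2\sin(\pi/(6k))\ge2/(3k)$.

The inequality $\omega'^2\le2\omega$ gives $\|\nabla W_\pm\|^2\le4W_\pm$. Since $\chi$ is constant on $[2,\infty)$,
$$\|\nabla F_2\|\le2\sqrt8\,R\le6R.\tag{9}$$
Each of $F_1,W_+,W_-$ is a sum of $O(1)$-smooth terms in disjoint variables. Differentiating $\chi'(W_\pm/R^2)\nabla W_\pm$ produces one further term. It has norm at most $\|\nabla W_\pm\|^2/R^2\le8$ where $W_\pm\le2R^2$, and it vanishes elsewhere. Hence $f$ is $C_0$-smooth for an absolute constant $C_0$. The gap at $0$ is at most $11T+3R^2/2$.

**Verification of (H1).** The function $r_1$ is a multiple of the distance to $\ker D_1$. Its proximal point therefore lies on the segment between $z$ and the projection of $z$ onto $\ker D_1$. This projection averages adjacent coordinates, whose levels differ by at most one. The same holds for $r_2$.

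The function $f$ does not depend on middle vertices. If $u_i=0$, then $\partial_{u_i}f=0$. If $u_{i-1}=v_i=u_i=0$, then also $\partial_{v_i}f=0$. These facts give (H1).

**Verification of (H2), with $\bar\eta=R/(3k)$.** Suppose $u_T=0$, $\|z-z'\|\le\bar\eta$, and the residual has norm at most $1/2$. The residual has the form $\nabla f+D^\top y$ with $y=(y_1,y_2)$. Here $\|y_1\|=\Gamma$ unless $D_1z=0$, and $\|y_2\|=\Gamma$ unless $D_2z'=0$.

Put $\xi_i=(\partial_{u_i}+\partial_{v_i})(F_1+F_2)$. The normalized all-ones vector of path $i$ lies in $\ker D$, and its inner product with $\nabla f$ is $\xi_i/\sqrt3$. These vectors are orthonormal, so
$$\|\xi\|\le\sqrt3/2<1.\tag{10}$$
Moreover,
$$(\partial_{u_i}+\partial_{v_i})F_2=-\sum_\pm\chi'(W_\pm/R^2)\,\omega'\big(\pm v_i-a(\pm u_i)\big)\,\big(1-a'(\pm u_i)\big)\le0.\tag{11}$$
By (c1), all partial derivatives of $F_1$ are also nonpositive. No cancellation occurs in $\xi$, and so $\|\nabla F_1\|\le\|\xi\|<1$. Together with (9), this gives
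$$\|y\|\le\frac{3k}{2}\|D^\top y\|\le\frac{3k}{2}\Big(1+6R+\frac12\Big)<12kR=\Gamma .$$
Hence $D_1z=0$ and $D_2z'=0$, and $\|Dz\|=\|D_2(z-z')\|\le\sqrt2\,\bar\eta$.

The map $z\mapsto(v_i-u_i)_{i=1}^T$ has norm $\sqrt2$ and vanishes on $\ker D$. Therefore
$$\|v-u\|\le\sqrt2\cdot\frac{3k}{2}\cdot\sqrt2\,\bar\eta=R.$$
Since $a(t)\ge t$, we get $W_\pm\le\|v-u\|^2/2\le R^2/2$. Both factors $\chi'$ in (11) thus equal $1$.

Let $i\ge1$ be the first index with $|u_i|<3$. It exists because $u_T=0$, and it satisfies $|u_{i-1}|\ge3$. If $|v_i|\le5$, then (c3) gives $\xi_i\le-1$. If $|v_i|>5$, then $a(\pm u_i)=4$ and $a'(\pm u_i)=0$, so (11) gives $\xi_i\le-1$. Both cases contradict (10). This proves (H2).

**Parameters.** Choose
$$\theta=\frac{3C_0\epsilon}{L},\qquad k=\Big\lfloor\sqrt{\frac{C_0G}{72L\eta}}\Big\rfloor,\qquad R=\frac{3k\eta}{\theta},\qquad T=\Big\lfloor\frac{\Delta}{66\,\epsilon\theta}\Big\rfloor .$$
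For large $C$, condition (1) gives $k\ge1$, $R^2=\Theta(GL\eta/\epsilon^2)\ge1$ and $T\ge1$.

After scaling, the smoothness constant is $L$, and the Lipschitz constant is $72k^2\eta L/C_0\le G$. The gap is at most $\Delta/2+O(G\eta)\le\Delta$. The number of levels is
$$T(k+2)=\Omega\Big(\frac{L\Delta}{\epsilon^2}\sqrt{\frac{G}{L\eta}}\Big).$$
Lemma 5 proves (b). ∎

## 5. The known upper bounds under our assumptions

The arguments in this section are the penalty arguments of [2, 4, 5]. We include them to confirm that Theorem 3 is tight for the classes as defined here.

Let $P=f+r+\frac\rho2\|A\cdot-b\|^2$. Suppose $P(z)\le P(z^0)$ and $\operatorname{dist}(0,\partial P(z))\le\epsilon$. Then $z$ is $(\epsilon,\eta)$-stationary, with $\lambda=-\rho(Az-b)$, in either of two cases.

- $\rho=2\Delta/\eta^2$. Here $\frac\rho2\|Az-b\|^2\le\Delta$ gives feasibility.
- $r$ is $G$-Lipschitz, $A$ has full row rank, and $\rho=\Lambda/\eta$, with $\Lambda$ as in Theorem 1(c). Here $\|A^\top\lambda\|\le\sqrt{2L\Delta}+G+\epsilon$, so $\|\lambda\|\le\Lambda$.

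The proximal gradient method finds such a point in $O(1+(L+\rho\|A\|^2)\Delta/\epsilon^2)$ calls. This gives $O(\epsilon^{-4})$ and $O(\epsilon^{-3})$ in the two cases.

If $r$ is convex, the subproblem $P+L\|\cdot-z\|^2$ is $L$-strongly convex. In $\tilde O(\sqrt{1+\rho\|A\|^2/L})$ calls, a monotone accelerated method finds a point $z^+$ with subproblem value at most $P(z)$ and subproblem residual at most $\epsilon/2$. If $2L\|z^+-z\|\le\epsilon/2$, then $z^+$ is the required point. Otherwise $P$ decreases by at least $\epsilon^2/(16L)$, and we repeat from $z^+$. This gives $\tilde O(\epsilon^{-3})$ and $\tilde O(\epsilon^{-5/2})$.

These four exponents match Theorem 3. For problem (2), under (1) and $G\ge\sqrt{L\Delta}$, the bounds match in all of $L,\Delta,G,\epsilon,\eta$, up to a logarithm in the convex case.
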